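# Dense lineability beyond the weight: the sharp form of the Bernal-González–Ordóñez Cabrera criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The criterion of Bernal-González and Ordóñez Cabrera turns $\alpha$-lineability into $\alpha$-dense-lineability in topological vector spaces of weight at most $\alpha$. We replace the weight bound by a density condition, which is necessary, together with the existence of discontinuous linear functionals. The criterion then holds whenever the character is smaller than the cofinality $\mathfrak d_\alpha$ of $\mathbb N^\alpha$, and for every infinite $\alpha$ it fails in a complete locally convex space of weight $\mathfrak d_\alpha$. We extend it to complements of unions of subspaces that have no common dense part. We also characterise the spaces in which the complement of every subspace of codimension at least the density is dense-lineable. They include all products of metrizable spaces and all spaces $C_p(T)$. As an application we settle two assertions on functions of bounded variation that were left open in the original paper.

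## 1. Introduction

Topological vector spaces (TVS) are over $\mathbb K=\mathbb R$ or $\mathbb C$ and need not be Hausdorff. Subspaces are linear and carry the induced topology. Throughout, $\alpha$ is an infinite cardinal and $\mathbb N=\{1,2,\dots\}$.

We write $d(X)$, $\chi(X)$ and $w(X)$ for the density, character and weight of $X$, each taken to be at least $\aleph_0$. Recall that $w(X)=d(X)\chi(X)$ and $d(X)\le\max\{\dim X,\aleph_0\}$.

A set $A\subset X$ is *$\alpha$-lineable* if $A\cup\{0\}$ contains a subspace of dimension $\alpha$. It is *dense-lineable* if $A\cup\{0\}$ contains a dense subspace, and *$\alpha$-dense-lineable* if $A\cup\{0\}$ contains a dense subspace of dimension $\alpha$. The word *maximal* refers to $\alpha=\dim X$. Two subspaces are *transversal* if their intersection is $\{0\}$. A family of subspaces is *independent* if its sum is direct.

### Known results

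Extending a theorem of Aron, García-Pacheco, Pérez-García and Seoane-Sepúlveda [1], Bernal-González and Ordóñez Cabrera proved the following.

> **Theorem** ([3, Theorem 2.3]). Let $A+B\subset A$ and $A\cap B=\emptyset$, where $B$ is dense-lineable and $A$ is $\alpha$-lineable. If $w(X)\le\alpha$, then $A$ is $\alpha$-dense-lineable. For $\alpha=\dim X$ it suffices that $\chi(X)\le\dim X$.

This applies to the complement of a union of subspaces whose intersection is dense [3, Corollary 2.4]. In the condition $A+B\subset A$ one may replace $B$ by a dense subspace of $B\cup\{0\}$, so we always take $B$ to be a subspace.

The strongest later results known to me are these.

* Leonetti, Russo and Somaglia [7, Lemma 3.1 and Corollary 3.2] showed that $X\setminus Y$ is dense-lineable whenever $Y$ is a subspace with $\operatorname{codim}Y\ge w(X)$. For metrizable infinite-dimensional $X$, the condition $\operatorname{codim}Y\ge d(X)$ is therefore necessary and sufficient.
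* Fávaro, Pellegrino, Raposo and Ribeiro [6] obtained, under the same weight bound, dense subspaces containing a prescribed smaller subspace.
* Calderón-Moreno, Gerlach-Mena and Prado-Bassas [4] obtained infinitely many dense subspaces through a prescribed vector in separable metrizable spaces. Raposo and Ribeiro [8, Theorem 4.1] extended this to $w(X)\le\alpha$.
* Emerick and Belmonte [5] obtained $\alpha$ independent dense subspaces when $w(X)\le\alpha=\dim X$. They noted that some hypothesis is needed, because certain spaces have no proper dense subspace.

All these criteria rest on a bound on the weight, since they place one vector in each member of a base of the topology.

### New results

Following the terminology of [10], call a TVS *flat* if every linear functional on it is continuous. A nonzero functional is discontinuous exactly when its kernel is dense, so a space is flat exactly when it has no proper dense subspace. Subspaces of flat spaces are flat.

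Let $\mathfrak d_\alpha$ be the least size of a *dominating* family $G\subset\mathbb N^\alpha$, meaning that each $h\in\mathbb N^\alpha$ satisfies $h\le g$ pointwise for some $g\in G$. Thus $\mathfrak d_{\aleph_0}$ is the dominating number $\mathfrak d$. Always $\alpha<\mathfrak d_\alpha\le2^\alpha$, and $\mathfrak d_\alpha=2^\alpha$ if $\alpha^{\aleph_0}=\alpha$ (Lemma 1).

**Theorem A.** *Let $X$ be a TVS with no flat subspace of dimension $\alpha$. This holds in particular if $\chi(X)<\mathfrak d_\alpha$.*

**(a)** *Let $B$ be a dense subspace and let $A+B\subset A$. Then $A$ is $\alpha$-dense-lineable if and only if $A\cup\{0\}$ contains an $\alpha$-dimensional subspace $V$ with $d(V+B)\le\alpha$. In particular, if $d(B)\le\alpha$ and $A$ is $\alpha$-lineable, then $A$ is $\alpha$-dense-lineable.*

**(b)** *Let $d(X)\le\alpha$, let $\mathcal Y$ be any family of fewer than $\max\{\alpha,\mathfrak c\}$ subspaces, and let $A=X\setminus\bigcup\mathcal Y$. If $A\cup\{0\}$ contains an $\alpha$-dimensional subspace $V$, then $A$ is $\alpha$-dense-lineable.*

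*Moreover, let $V$ be as in* (a) *or* (b)*, and let $W\subset V$ be a subspace with $\dim V/W=\alpha$. Then there are dense $\alpha$-dimensional subspaces $D_\iota$ $(\iota<\alpha)$ with*
$$W\oplus\bigoplus_{\iota<\alpha}D_\iota\subset A\cup\{0\}.$$

The inequality $d(B)\le\alpha$ is automatic if $w(X)\le\alpha$ or $\alpha=\dim X$. So (a) contains the theorem of [3], and it needs no disjointness. When $\dim X=\mathfrak c$, for example, the hypothesis $\chi(X)\le\mathfrak c$ for maximal dense-lineability becomes $\chi(X)<2^{\mathfrak c}$.

Theorem A also applies, whatever the character, to Hausdorff Fréchet–Urysohn spaces and to every vector topology coarser than a metrizable one (Lemma 2). Part (b) assumes nothing about $\bigcap\mathcal Y$, and so goes beyond [3, Corollary 2.4] even in Banach spaces.

The cardinal $\mathfrak d_\alpha$ is optimal for every $\alpha$.

**Theorem B.** *For every $\alpha$ there are a Hausdorff locally convex space $X$ with $w(X)=\chi(X)=\mathfrak d_\alpha$ and a dense subspace $B$ with $d(B)\le\alpha=\operatorname{codim}B$ such that every subspace transversal to $B$ is closed. Consequently $A=X\setminus B$ is $\alpha$-lineable and satisfies $A+B\subset A$ and $A\cap B=\emptyset$, but is not dense-lineable. One can take $X$ complete. Alternatively, one can take $\dim X=\alpha$.*

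For the complement of one subspace, we determine exactly when the density can replace the weight.

**Theorem C.** *For a TVS $X$ with $d(X)\le\alpha$, the following are equivalent.*

1. *$X\setminus Y$ is $\alpha$-dense-lineable for every subspace $Y$ of codimension at least $\alpha$.*
2. *Every subspace of codimension $\alpha$ is transversal to some non-flat subspace.*

*If $X$ is Hausdorff and locally convex, they are also equivalent to:*

3. *Every subspace of codimension $\alpha$ is transversal to some non-closed subspace.*

**Theorem D.** *Let $X$ be a product of an arbitrary family of metrizable TVSs, or the space $C_p(T)$ of continuous scalar functions on an arbitrary topological space $T$ with the topology of pointwise convergence. For every subspace $Y$ and every $\alpha$,*
$$X\setminus Y\text{ is }\alpha\text{-dense-lineable}\iff d(X)\le\alpha\le\operatorname{codim}Y .$$

All four theorems are proved in ZFC. Under the generalised continuum hypothesis $\mathfrak d_\alpha=\alpha^+$, so the size of the purely cardinal gain in Theorem A depends on the model of set theory; by Theorem B this cannot be avoided. The other gains do not depend on the model. For example, $\mathbb K^{2^\kappa}$ has weight $2^\kappa$ and density at most $\kappa$ for infinite $\kappa$. There [7] requires codimension $2^\kappa$, whereas Theorem D requires only $\kappa$. In $\mathbb R^{\mathbb R}$, infinite codimension suffices.

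## 2. Flat subspaces and the cardinal $\mathfrak d_\alpha$

The first lemma is standard set theory. Its last part adapts Hausdorff's construction of independent families.

**Lemma 1.** *We have $\alpha<\mathfrak d_\alpha\le2^\alpha$. If $\alpha^{\aleph_0}=\alpha$, then $\mathfrak d_\alpha=2^\alpha$.*

*Proof.* Given $(g_i)_{i<\alpha}$, the function $i\mapsto g_i(i)+1$ is dominated by no $g_i$. Also $|\mathbb N^\alpha|=2^\alpha$.

Suppose that $\alpha^{\aleph_0}=\alpha$. Let $P$ be the set of pairs $(c,(a_n)_{n\in\mathbb N})$ with $c\subset\alpha$ countable and all $a_n\subset c$. Then $|P|=\alpha$. For $S\subset\alpha$, define $h_S\in\mathbb N^P$ by letting $h_S(c,(a_n))$ be the least $n$ with $S\cap c=a_n$, or $1$ if there is none.

Given distinct sets $S_1,S_2,\dots$, choose a countable $c$ on which their traces are distinct. At the point $(c,(S_n\cap c))$, the function $h_{S_m}$ takes the value $m$. Hence each $g\in\mathbb N^P$ dominates $h_S$ for only finitely many $S$, and so $\mathfrak d_\alpha\ge2^\alpha$. ∎

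**Lemma 2.** *A TVS $X$ has no flat subspace of dimension $\alpha$ in each of the following cases:*

1. *$\chi(X)<\mathfrak d_\alpha$;*
2. *the topology of $X$ is coarser than a metrizable vector topology;*
3. *$X$ is Hausdorff and Fréchet–Urysohn, that is, each point in the closure of a set is the limit of a sequence from that set.*

*Proof.* Let $V\subset X$ have a Hamel basis $(v_i)_{i<\alpha}$.

(1) Let $\mathcal U$ be a base at $0$ with $|\mathcal U|<\mathfrak d_\alpha$. For $U\in\mathcal U$ choose $g_U\in\mathbb N^\alpha$ with $v_i/g_U(i)\in U$ for all $i$. Some $h\in\mathbb N^\alpha$ is dominated by no $g_U$. The functional on $V$ given by $\varphi(v_i)=h(i)$ takes a value greater than $1$ on each set $U\cap V$, so it is discontinuous.

(2) By (1), some functional on $V$ is discontinuous even for the finer topology.

(3) The closure of $\{v_0/n+v_n/m:n,m\in\mathbb N\}$ contains each $v_0/n$, and hence contains $0$. So some sequence from this set tends to $0$. Each value of $n$ occurs in it only finitely often, because $\{v_0/n+v_n/m:m\in\mathbb N\}\cup\{v_0/n\}$ is compact and omits $0$. Thus a subsequence $(z_k)$ is linearly independent. Any functional on $V$ with $\varphi(z_k)=1$ for all $k$ is discontinuous. ∎

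## 3. The construction, and the proof of Theorem A

Instead of visiting open sets one at a time, we use the following observation. If $\varphi$ is a discontinuous functional on a subspace $V$, $x\in X$ and $t\ne0$, then
$$x\in\overline{\{v+t\varphi(v)x:v\in V\}}.\tag{1}$$
Indeed, this closure is a subspace containing $\ker\varphi$, so it contains $V$. It also contains $v+tx$ for any $v\in V$ with $\varphi(v)=1$.

Thus one non-flat subspace captures one prescribed point, however many neighbourhoods that point has. It remains to capture many points while avoiding the forbidden subspaces.

**Proposition 3.** *Let $d(X)\le\alpha$, and let $\mathcal Y$ be a nonempty family of fewer than $\max\{\alpha,\mathfrak c\}$ subspaces. Let $(V_\xi)_{\xi<\alpha}$ be independent non-flat subspaces whose sum $V$ is transversal to every $Y\in\mathcal Y$. Then there are independent dense subspaces $(D_\iota)_{\iota<\alpha}$, with $\alpha\le\dim D_\iota\le\dim V$, whose sum is transversal to every $Y\in\mathcal Y$.*

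*Proof.* Partition $\alpha$ into sets $I_\iota$ $(\iota<\alpha)$ of size $\alpha$. Choose vectors $x_\xi$ $(\xi<\alpha)$ so that $\{x_\xi:\xi\in I_\iota\}$ is dense for every $\iota$.

Choose a discontinuous functional $\varphi_\xi$ on $V_\xi$, and extend it linearly to $V$ by zero on the other summands. For each $Y\in\mathcal Y$, choose a linear projection $P_Y$ of $X$ onto $V$ that vanishes on $Y$. It need not be continuous. Put
$$a_Y(\zeta,\xi)=\varphi_\zeta(P_Yx_\xi).$$
For fixed $Y$ and $\xi$, this is nonzero for only finitely many $\zeta$.

**Claim.** There are an injection $\sigma:\alpha\to\alpha$ and nonzero scalars $t_\xi$ such that the matrix
$$M_{Y,F}=\big(\delta_{\eta\xi}+t_\xi\,a_Y(\sigma(\eta),\xi)\big)_{\eta,\xi\in F}$$
is invertible for every $Y\in\mathcal Y$ and every finite $F\subset\alpha$.

*Case 1: $|\mathcal Y|<\alpha$.* Put $t_\xi=1$ for all $\xi$. Choose $\sigma(\eta)$ recursively outside
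$$\{\sigma(\xi):\xi<\eta\}\ \cup\ \{\zeta:a_Y(\zeta,\xi)\ne0\text{ for some }Y\in\mathcal Y,\ \xi\le\eta\}.$$
This set is finite if $\alpha=\aleph_0$. Otherwise its size is at most $\max\{|\eta|,|\mathcal Y|,\aleph_0\}<\alpha$. So the choice is possible, and each $M_{Y,F}$ is triangular with diagonal entries $1$.

*Case 2: $\alpha\le|\mathcal Y|<\mathfrak c$.* Let $\sigma$ be the identity, and choose the $t_\xi$ recursively. Suppose that $\det M_{Y,F}\ne0$ for all $Y$ and all finite $F\subset\xi$, the empty determinant being $1$. Only one column of $M_{Y,F\cup\{\xi\}}$ involves $t_\xi$. Hence its determinant is an affine function of $t_\xi$, whose value at $0$ is $\det M_{Y,F}\ne0$. Each pair $(Y,F)$ therefore excludes at most one value of $t_\xi$. There are fewer than $\mathfrak c$ pairs, so some nonzero value is admissible. This proves the Claim.

Define a linear map
$$J:\bigoplus_{\xi<\alpha}V_{\sigma(\xi)}\to X,\qquad Jv=v+\sum_{\xi<\alpha}t_\xi\,\varphi_{\sigma(\xi)}(v)\,x_\xi .$$
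The sum is finite for each $v$. Suppose that $Jv\in Y$ for some $Y\in\mathcal Y$. Put $\lambda_\xi=\varphi_{\sigma(\xi)}(v)$, and let $F$ be a finite set outside which $\lambda_\xi=0$. Applying $P_Y$ gives
$$v+\sum_{\xi\in F}t_\xi\lambda_\xi P_Yx_\xi=0.\tag{2}$$
Applying $\varphi_{\sigma(\eta)}$ to (2) for each $\eta\in F$ gives $M_{Y,F}(\lambda_\xi)_{\xi\in F}=0$. So all $\lambda_\xi$ vanish, and then $v=0$ by (2). Hence $J$ is injective and its range is transversal to every $Y\in\mathcal Y$.

Put $D_\iota=J\big(\bigoplus_{\xi\in I_\iota}V_{\sigma(\xi)}\big)$. These subspaces are independent and have the stated dimensions. By (1), $\overline{D_\iota}$ contains $x_\xi$ for every $\xi\in I_\iota$, so $D_\iota$ is dense. ∎

**Proof of Theorem A.** The assertion about $\chi(X)$ is Lemma 2(1). We prove (b) and (a) together with the final statement; taking $W=\{0\}$ gives $\alpha$-dense-lineability.

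(b) We may add $\{0\}$ to $\mathcal Y$. A subspace lies in $A\cup\{0\}$ exactly when it is transversal to every $Y\in\mathcal Y$.

Write $V=W\oplus\bigoplus_{\xi<\alpha}V_\xi$ with $\dim V_\xi=\alpha$. By hypothesis no $V_\xi$ is flat. Since $V\cap Y=\{0\}$, the sum of the $V_\xi$ is transversal to $Y+W$ for every $Y\in\mathcal Y$.

Apply Proposition 3 to the family $\{Y+W:Y\in\mathcal Y\}$. It gives independent dense subspaces $D_\iota$ of dimension $\alpha$ whose sum $D$ is transversal to every $Y+W$. In particular $D\cap W=\{0\}$. If $w+z\in Y$ with $w\in W$ and $z\in D$, then $z\in Y+W$, so $z=0$ and $w\in V\cap Y=\{0\}$. Thus $W\oplus D\subset A\cup\{0\}$.

(a) If $V\subset A\cup\{0\}$ is dense and has dimension $\alpha$, then $d(V+B)\le d(V)\le\alpha$. This proves necessity.

Conversely, let $V$ be as stated and put $L=V+B$. Then $L$ is dense in $X$, $d(L)\le\alpha$, and $L$ has no flat subspace of dimension $\alpha$. Also
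$$L\setminus B\subset(V\setminus\{0\})+B\subset A.$$
If $V\cap B=\{0\}$, apply (b) in $L$ with $\mathcal Y=\{B\}$. Otherwise take $0\ne v\in V\cap B$. Then $B=v+B\subset A$, so $L\subset A$, and we apply (b) in $L$ with $\mathcal Y=\{\{0\}\}$. In both cases the resulting subspaces are dense in $L$, hence in $X$. ∎

**Remark.** The bound on $|\mathcal Y|$ in (b) is optimal. Let $X$ be a normed space of dimension $\alpha$, let $V$ be a closed hyperplane, and let $\mathcal Y$ consist of the one-dimensional subspaces not contained in $V$. Then $|\mathcal Y|=\max\{\alpha,\mathfrak c\}$. The set $X\setminus\bigcup\mathcal Y=V\setminus\{0\}$ is $\alpha$-lineable but not dense.

## 4. Sharpness

**Lemma 4.** *Let $Z$ be a locally convex space, $Z_0$ a closed subspace, and $G$ a subspace whose image in $Z/Z_0$ is finite-dimensional. Let $f$ be a continuous linear functional on $Z_0$, and let $\psi$ be a linear functional on $G$ that agrees with $f$ on $G\cap Z_0$. Then $f$ and $\psi$ have a common continuous linear extension to $Z$.*

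*Proof.* Let $h$ be their common linear extension to $Z_0+G$, and let $\tilde f$ be a Hahn–Banach extension of $f$ to $Z$. On $Z_0+G$, the functional $h-\tilde f$ factors through the finite-dimensional Hausdorff space $(Z_0+G)/Z_0$. So $h$ is continuous, and the Hahn–Banach theorem extends it to $Z$. ∎

**Proof of Theorem B.** Let $E$ be an infinite-dimensional separable normed space, and let $\theta$ be a discontinuous linear functional on $E$. Let $X=\bigoplus_{i<\alpha}E$ be the locally convex direct sum. It is complete if $E=\ell_2$, and it has dimension $\alpha$ if $\dim E=\aleph_0$.

For $S\subset\alpha$, let $X_S$ be the closed subspace of vectors supported in $S$. A linear functional on $X_S$ is continuous exactly when it is continuous on each summand.

Let $\mathbb K^{(\alpha)}$ be the space of finitely supported scalar families, with unit vectors $e_i$. Define
$$q:X\to\mathbb K^{(\alpha)},\quad q(x)=(\theta(x_i))_{i<\alpha},\qquad B=\ker q=\bigoplus_{i<\alpha}\ker\theta .$$
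Then $B$ is dense, $\operatorname{codim}B=\alpha$ and $d(B)\le\alpha$.

Let $D$ be transversal to $B$ and let $x\notin D$. We shall find a continuous functional that vanishes on $D$ but not at $x$. This will show that $D$ is closed.

Enlarge $D$ to an algebraic complement $C$ of $B$, and put $G=C+\mathbb Kx$. Then $\dim(G\cap B)\le1$. Choose a linear functional $\psi$ on $G$ with $\psi|_D=0$ and $\psi(x)=1$. It suffices to extend $\psi$ to a continuous functional on $X$.

*Step 1: a well-ordering of the indices.* Let $c_i\in C$ be the vector with $q(c_i)=e_i$. Call $S\subset\alpha$ *saturated* if $c_i\in X_S$ for all $i\in S$. Unions of saturated sets are saturated. Since supports are finite, each $\xi<\alpha$ lies in a countable saturated set $R_\xi$.

Put $T_\xi=\bigcup_{\eta<\xi}R_\eta$. The blocks $R_\xi\setminus T_\xi$ are disjoint and cover $\alpha$. Well-order the index set by listing the blocks in order of $\xi$, each in order type at most $\omega$.

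*Step 2: each new index adds only finitely many conditions.* Let $i$ lie in block $\xi$, and let $S$ be its set of predecessors. Then $T_\xi\subset S$, and $S\cup\{i\}=T_\xi\cup F$ for a finite set $F$. For $z\in G\cap X_{S\cup\{i\}}$ we have
$$z-\sum_{j\in T_\xi\cup F}q(z)_j\,c_j\in G\cap B .$$
Since $c_j\in X_{T_\xi}\subset X_S$ for $j\in T_\xi$, it follows that
$$G\cap X_{S\cup\{i\}}\subset X_S+\operatorname{span}\{c_j:j\in F\}+(G\cap B).$$
So $G\cap X_{S\cup\{i\}}$ has finite-dimensional image modulo $X_S$.

*Step 3: the extension.* By transfinite recursion over the initial segments $S$, we construct compatible continuous functionals $f_S$ on $X_S$ that agree with $\psi$ on $G\cap X_S$. Start with $f_\emptyset=0$. At successor steps use Step 2 and Lemma 4. At limit steps take the union: it is defined on all of $X_S$ because supports are finite, and it is continuous because it is continuous on each summand. The last functional extends $\psi$ to $X$. Hence $D$ is closed.

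Since $B\ne\{0\}$, no subspace transversal to $B$ is dense. So $A=X\setminus B$ is not dense-lineable. Its other stated properties are immediate.

*Step 4: the weight.* For $g\in\mathbb N^\alpha$, the seminorm $p_g(x)=\sum_ig(i)\|x_i\|$ is continuous. Every continuous seminorm on $X$ is bounded by some $p_g$, and $g$ can be taken from a fixed dominating family. Hence $\chi(X)\le\mathfrak d_\alpha$. Theorem A(a) excludes strict inequality. Finally, $w(X)=d(X)\chi(X)=\mathfrak d_\alpha$. ∎

In particular, consider the statement: "in every TVS of weight less than $\mathfrak c$, if $B$ is a separable dense subspace, $A+B\subset A$ and $A$ is $\aleph_0$-lineable, then $A$ is dense-lineable". By Theorems A and B it is equivalent to $\mathfrak d=\mathfrak c$, and so it is independent of ZFC.

The same tools give a complete answer for spaces such as the space of test functions.

**Proposition 5.** *Let $X$ be the strict inductive limit of infinite-dimensional separable Fréchet spaces $X_1\subset X_2\subset\cdots$, and let $Y$ be a subspace. Then $X\setminus Y$ is dense-lineable if and only if $Y\cap X_n$ has infinite codimension in $X_n$ for some $n$.*

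*Proof.* The space $X$ is separable and induces on each $X_n$ its own topology.

Suppose that such an $n$ exists. Then $X_n$ contains an independent sequence of $\aleph_0$-dimensional subspaces whose sum is transversal to $Y$. They are non-flat by Lemma 2, and Proposition 3 applies with $\alpha=\aleph_0$.

Suppose that no such $n$ exists, and let $D$ be transversal to $Y$. Each $D\cap X_n$ is finite-dimensional. Choose a nonzero continuous functional on $X_1$ that vanishes on $D\cap X_1$. By Lemma 4, extend it successively to continuous functionals on $X_n$ that vanish on $D\cap X_n$. Their union is a nonzero continuous functional on $X$ that vanishes on $D$. So $D$ is not dense. ∎

For example, the test functions on $\mathbb R$ that do not vanish identically on $\mathbb Z$ form an open, dense, $\aleph_0$-lineable subset of the separable space $\mathcal D(\mathbb R)$. This set is not dense-lineable.

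## 5. Proofs of Theorems C and D

**Proof of Theorem C.** *(1)⇒(2).* Let $\operatorname{codim}Y=\alpha$ and take $u\notin Y$. By (1) there is a dense subspace $D$ transversal to $Y+\mathbb Ku$. Then $D\oplus\mathbb Ku$ is transversal to $Y$. It is not flat, because $D$ is a proper dense subspace of it.

*(2)⇒(1).* We use an exchange argument like that in [5, Theorem 2.1]. Enlarging $Y$, assume that $\operatorname{codim}Y=\alpha$. Write $X=Y\oplus\bigoplus_{\xi<\alpha}Z_\xi$ with $\dim Z_\xi=\alpha$. We choose non-flat subspaces $V_\xi$ recursively so that, for every $\xi\le\alpha$, the family
$$Y,\qquad V_\eta\ (\eta<\xi),\qquad Z_\eta\ (\xi\le\eta<\alpha)\tag{3}$$
is independent.

Suppose that this holds for some $\xi<\alpha$. The subspace
$$Y_\xi=Y+\sum_{\eta<\xi}V_\eta+\sum_{\eta>\xi}Z_\eta$$
contains $Y$ and is transversal to $Z_\xi$, so its codimension is exactly $\alpha$. By hypothesis there is a non-flat $V_\xi$ transversal to $Y_\xi$. This gives independence at $\xi+1$. At a limit stage, every finite subfamily of (3) already occurs at an earlier stage, so independence persists.

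Finally, $V=\bigoplus_{\xi<\alpha}V_\xi$ is transversal to $Y$, and so $\dim V\le\alpha$. Apply Proposition 3 with $\mathcal Y=\{Y\}$.

*(2)⇒(3).* A proper dense subspace of a non-flat subspace is not closed in $X$.

*(3)⇒(2).* Let $D$ be transversal to $Y$, and let $x\in\overline D\setminus D$. Then $G=D+\mathbb Kx$ is not flat. If $G$ is transversal to $Y$, we are done.

Otherwise $G\cap Y=\mathbb Ky$ with $y\ne0$. Choose a continuous functional $f$ on $X$ with $f(y)=1$. Then $V=G\cap\ker f$ is transversal to $Y$. Every linear functional $\varphi$ on $G$ satisfies
$$\varphi(z)=\varphi|_V\big(z-f(z)y\big)+f(z)\varphi(y)\qquad(z\in G).$$
If $V$ were flat, this formula would make $G$ flat. So $V$ is not flat. ∎

Theorem D does not follow from Theorem A, because its spaces can contain infinite-dimensional flat subspaces. For example, on the span of the coordinate functions in $C_p(\mathbb K^{\mathbb N})$, every linear functional is a point evaluation.

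**Proof of Theorem D.** The inequalities are clearly necessary. For sufficiency, by Theorem C it is enough to find a non-flat subspace transversal to a given subspace $Y$ of infinite codimension.

Let $Q:X\to X/Y$ be the quotient map. Call $S\subset X$ *large* if $Q(S)$ spans an infinite-dimensional space. If some null sequence is large, it has a subsequence $(z_k)$ with $(Qz_k)$ linearly independent. The span of the $z_k$ is then transversal to $Y$ and carries the discontinuous functional $z_k\mapsto1$, as required.

Assume therefore, for a contradiction, that no null sequence is large. Then:

> $(*)$ There is no sequence of large sets $S_m$ such that every sequence $(z_m)$ with $z_m\in S_m$ tends to $0$.

Indeed, from large sets $S_m$ one can recursively choose $z_m\in S_m$ with $(Qz_m)$ linearly independent.

Fix vectors $y_n\in X$ $(n\in\mathbb N)$ with $(Qy_n)$ linearly independent.

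*Products.* Let $X=\prod_{i\in I}E_i$. For $K\subset I$, let $y_n^K$ agree with $y_n$ on $K$ and vanish elsewhere. Call $K$ *heavy* if $\{y_n^K:n\in\mathbb N\}$ is large. The set $I$ is heavy. If a heavy set is split into two parts, at least one part is heavy.

Since $E_i$ is metrizable, there is $k^i\in\mathbb N^{\mathbb N}$ with $y_n(i)/k^i_n\to0$ as $n\to\infty$. Fix an injection $b:\mathbb N^{\mathbb N}\to\{0,1\}^{\mathbb N}$. Splitting according to successive digits, we find $\varepsilon\in\{0,1\}^{\mathbb N}$ such that each set
$$K_m=\{i\in I: b(k^i)\text{ agrees with }\varepsilon\text{ in its first }m\text{ digits}\}$$
is heavy.

Put $K=\bigcap_mK_m$. There is a single $k\in\mathbb N^{\mathbb N}$ with $k^i=k$ for all $i\in K$; if $K$ is empty, any $k$ will do. Then $y_n^K/k_n\to0$ in $X$, so $K$ is not heavy. Hence every $K_m\setminus K$ is heavy. These sets decrease and have empty intersection. So the sets $S_m=\{y_n^{K_m\setminus K}:n\in\mathbb N\}$ contradict $(*)$.

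*Spaces $C_p(T)$.* Let $M=\mathbb K^{\mathbb N}$, a separable metric space, and let $\pi=(y_n)_n:T\to M$. Call a subset of $C(M)$ large if its image under $f\mapsto f\circ\pi$ is large. This map is linear and preserves pointwise convergence, so $(*)$ also holds in $C_p(M)$. The space $C(M)$ is large, since it contains the coordinate functions.

For open $U\subset M$, let $C_U$ be the space of continuous functions on $M$ that vanish off $U$. We claim that every $p\in M$ has an open neighbourhood $U$ for which $C_U$ is not large. Otherwise, let $U_m$ be the open ball of radius $1/m$ about $p$, and put
$$S_m=\{f\in C_{U_m}:f(p)=0\}.$$
Each $S_m$ is large, since it has codimension at most one in $C_{U_m}$. Any sequence $f_m\in S_m$ is eventually zero at each point. This contradicts $(*)$ and proves the claim.

Take a countable, locally finite, continuous partition of unity $(g_k)$ on $M$ such that each $g_k$ vanishes off one of these neighbourhoods. Then no space $g_kC(M)$ is large. Put $S_m'=(1-g_1-\dots-g_m)C(M)$. Since
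$$C(M)=g_1C(M)+\dots+g_mC(M)+S_m',$$
each $S_m'$ is large. By local finiteness, any sequence $f_m\in S_m'$ is eventually zero at each point. This again contradicts $(*)$. ∎

## 6. Two applications

### Functions of bounded variation

Let $CBV[0,1]$ be the nonseparable Banach space of continuous real functions of bounded variation, with norm $|f(0)|+\operatorname{Var}(f)$. The remark in [3, Section 4.5] points out that two earlier dense-lineability claims about this space relied on the density of the polynomials, which is false. It records both claims as neither proved nor disproved. Both are true.

**Corollary 6.** *The functions in $CBV[0,1]$ that are absolutely continuous on no nondegenerate interval form a maximal dense-lineable set for the variation norm. So do the functions that are differentiable throughout no nondegenerate interval.*

*Proof.* The first set is $A=CBV[0,1]\setminus\bigcup_IY_I$. Here $I$ ranges over the countably many nondegenerate closed subintervals with rational endpoints, and $Y_I$ is the subspace of functions absolutely continuous on $I$.

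It is known that $A$ is $\mathfrak c$-lineable [2]; here is a short proof. For $0<p<1/2$, let $\mu_p$ be the law of $\sum_k\varepsilon_k2^{-k}$, where the digits $\varepsilon_k\in\{0,1\}$ are independent and equal $1$ with probability $p$. These measures are atomless and have full support. By the strong law of large numbers they are mutually singular, and singular to Lebesgue measure. So every nontrivial linear combination of them restricts to a nonzero singular measure on each $I$. Their distribution functions therefore span a $\mathfrak c$-dimensional subspace of $A\cup\{0\}$.

The space $CBV[0,1]$ has cardinality $\mathfrak c$. Hence its dimension is $\mathfrak c$ and its density is at most $\mathfrak c$. Theorem A(b) with $\alpha=\mathfrak c$ gives the first assertion.

A function of bounded variation that is differentiable at every point of a compact interval has an integrable derivative. It is therefore absolutely continuous there [9, Theorem 7.21]. So the second set contains $A$. ∎

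### Independent dense subspaces

Emerick and Belmonte [5, Open Problem 1] asked for a characterisation of the TVSs that have infinitely many independent dense subspaces. The case $\alpha=\aleph_0$ of the next result gives one for separable spaces.

**Corollary 7.** *Let $d(X)\le\alpha$. Then $X$ has $\alpha$ independent nonzero dense subspaces if and only if it has $\alpha$ independent subspaces each of which carries a discontinuous linear functional.*

*Proof.* Sufficiency is Proposition 3 with $\mathcal Y=\{\{0\}\}$. For necessity, group the dense subspaces in pairs. The sums of the pairs are independent, and each has a proper dense subspace. ∎
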